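\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{Uniqueness of the Dirac-Hestenes Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all local Lagrangians, of any order and with any nonlinearity,
whose extremals include the solutions of the massive Dirac-Hestenes equation
in an external electromagnetic field. Modulo divergences and terms quadratic
in the field equation, they correspond one to one to the skew-adjoint
symmetry operators. For a finite superposition of monochromatic vacuum plane
waves, we prove that the Lagrangian is unique up to a real factor if and only
if the wave vectors span Minkowski space. We deduce uniqueness for generic
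smooth fields and for generic vacuum fields. In such fields the invariance
group of $N$ spinors is $U(N)$, even when the transformations may contain
derivatives. For the free equation, uniqueness holds among Poincar\'e
invariant Lagrangians and fails without this requirement.

\medskip
\noindent{\bf PACS numbers:} 03.65.Pm, 11.10.Ef, 11.30.-j, 02.30.Zz.
\end{abstract}

\maketitle

\section{Introduction}

We first fix the algebraic setting of the Dirac-Hestenes equation~\cite{HES}
and then formulate the uniqueness problem for its Lagrangian. Our symbols are
the following:
\begin{center}
\begin{tabular}{ccl}
$V$ & ~is~ & the algebra $Cl_{1,3}^+$, generated by $\sigma_k=\gamma_{0k}$,
             with $\sigma_1\sigma_2=\gamma_{21}$~,\\
$\D$ & is & $\mathrm{span}_{\R}\{1,\gamma_{21}\}\approx\C$~,\\
$\B$ & is & $\mathrm{span}_{\R}\{1,\gamma_{21},\sigma_1,\sigma_2\}
             \approx\mathrm{Mat}_2(\R)$~,\\
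$\widehat{\Psi}$ & is & $\gamma_0\Psi\gamma_0$~,\\
$\widetilde{\Psi}$ & is & the image of $\Psi$ under the anti-automorphism
             which fixes each $\sigma_k$~,\\
$\langle\Psi\rangle$ & is & the scalar part of $\Psi$~,\\
$(\Psi,\Psi')$ & is & the Euclidean product
             $\langle\widetilde{\Psi}\Psi'\rangle$~,\\
$c^l,~c^r$ & are & left and right multiplication by $c\in V$~.
\end{tabular}
\end{center}
The metric has signature $(+,-,-,-)$, $t=x^0$, $\mu,\nu=0,1,2,3$ and
$k=1,2,3$. Fields are smooth commuting functions on $\R^4$. A dagger denotes
the (formal) adjoint and a star denotes complex conjugation. On $V$ we use the
operators
\[
\alpha_k=\sigma_k^l~,\qquad \beta\Psi=\widehat{\Psi}~,\qquad
J=\gamma_{21}^r~,\qquad \Gamma=\sigma_3^r~.
\]
The $\alpha_k$ and $\beta$ are anticommuting symmetric involutions. The
symmetric involution $\Gamma$ commutes with the $\alpha_k$ and anticommutes
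with $\beta$. The operator $J$ is skew, satisfies $J^2=-1$, and commutes with
all the others.

Let $m>0$, let $A_\mu$ be a smooth real potential with the charge absorbed,
and put $F=dA$ and $\nabla_\mu=\partial_\mu+A_\mu J$. The Dirac-Hestenes
equation for $\Psi:\R^4\to V$ is
\begin{equation}
\label{dh}
JD\Psi=0~,\qquad
D\equiv\nabla_0+\alpha_k\nabla_k+mJ\beta\equiv\partial_t-G~,\qquad
D^\dag=-D~.
\end{equation}
For $A=0$, De Leo, Oziewicz, Rodrigues and Vaz~\cite{DORV} derived the
Lagrangian
\begin{equation}
\label{lh}
\Lag_H=\chi\big(\widetilde{\Psi}\,JD\Psi\big)~,\qquad
\chi(c)\equiv\langle c\rangle-\gamma_{21}\langle\gamma_{21}c\rangle\in\D~.
\end{equation}
They argued that the projection on $\D$ is required, and found that the
constant $\D$-linear transformations preserving $\Lag_H$ form the group $U(1)$.
A real scalar Lagrangian had been used by Lasenby, Doran and Gull~\cite{LDG}.
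Both works start from a chosen form of the Lagrangian. We ask what remains
possible when no form is chosen.

By a {\em Lagrangian} we mean any smooth real function of $x$, $\Psi$ and
finitely many derivatives of $\Psi$. A Lagrangian with values in $\D$ or $V$
is treated component by component. It is {\em admissible} if every solution
of~(\ref{dh}) is an extremal. It is {\em trivial} if it is a total divergence
plus a finite sum of terms, each containing at least two factors from the
components of $D\Psi$ and their derivatives. The coefficients of these terms
are arbitrary smooth functions of $x$, $\Psi$ and its derivatives. Trivial
Lagrangians are always admissible, so uniqueness can hold only modulo them.
Two Lagrangians are {\em equivalent} if their difference is trivial. The real
part of~(\ref{lh}) is
\[
\Lag_J=(\Psi,JD\Psi)~.
\]
We call the field $F$ {\em rigid} if every admissible Lagrangian is equivalent
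to a real multiple of $\Lag_J$. Our main results are:
\begin{quote}
{\em A finite superposition of monochromatic vacuum plane waves is rigid if
and only if its wave vectors span Minkowski space. Generic smooth fields, and
generic solutions of the vacuum Maxwell equations, are rigid.}
\end{quote}
For example, four waves whose directions of propagation do not lie on one
circle of the unit sphere form a rigid field. This holds for all non-zero
frequencies and amplitudes and for all polarizations.

The relation between Lagrangians and symplectic structures of a field equation
is well established~\cite{HEN,KHA,DRU}. Kersten, Krasil'shchik and
Verbovetsky~\cite{KKV} used symbol arguments to force such structures to be
linear for certain evolution equations. Section~\ref{s3} applies these ideas
to~(\ref{dh}) and reduces rigidity to the absence of symmetry operators of
{\em every} order. Symmetries and conserved densities of the free Dirac
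equation have been studied extensively~\cite{AG,FN,PA}, and motion in a single
plane wave is solvable and superintegrable~\cite{VOL,HI}. We know of no earlier
proof that an electromagnetic field excludes symmetry operators of all orders,
or that the Dirac Lagrangian is unique in the above sense. This is the content
of Section~\ref{s4}.

Two ideas used there come from other problems. Kozlov and Treschev~\cite{KT}
used the convex hull of the Fourier spectrum to study classical and quantum
integrals for scalar potentials. Kruglikov and Matveev~\cite{KM} passed from
one example to a generic statement through a linear system of finite type, in
their work on Killing tensors.

\section{Dirac Equation}
\label{s2}

This Section collects the facts about symmetry operators which hold in every
field. An operator is called {\em spatial} if it does not contain $\partial_t$.
Equation~(\ref{dh}) is symmetric hyperbolic, so smooth data on any slice
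$t=\mathrm{const}$ determine a global smooth solution. Hence any finite set of
spatial derivatives of a solution can be prescribed at a given point. We refer
to this as the {\em freedom of Cauchy data}.

Since $D$ is monic in $\partial_t$, every linear differential operator is a
spatial one plus a multiple $RD$. Moreover, for $R\neq0$ the operators $RD$
and $DR$ are non-zero and are not spatial. The real-linear differential
operators which send solutions to solutions, taken modulo those which vanish
on solutions, therefore form the algebra
\[
\Sym=\{\,S~\mbox{spatial}~:~[D,S]=0\,\}~.
\]
It contains $\D^r$ and is closed under adjoints.

Let us find its elements of order zero. For a matrix function $S(x)$, the
condition $[D,S]=0$ reads
\[
[\alpha_k,S]=0~,\qquad
\delta_0S+\alpha_k\,\delta_kS+m[J\beta,S]=0~,\qquad
\delta_\mu S\equiv\partial_\mu S+A_\mu[J,S]~.
\]
Under conjugation by $\alpha_1,\alpha_2,\alpha_3$, the five terms of the middle
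equation acquire five different triples of signs. Each term must therefore
vanish. The first equation gives $S=c(x)^r$, and $[J\beta,S]=0$ gives
$\widehat{c}\,\gamma_{21}=\gamma_{21}c$, that is, $c\in\B$. By
$\delta_\mu S=0$, the part of $S$ which commutes with $J$ is constant. The part
$S'$ which anticommutes with $J$ satisfies $(\partial_\mu+2A_\mu J)S'=0$. It
vanishes everywhere or nowhere, and $F_{\mu\nu}S'=0$. Thus
\begin{equation}
\label{zero}
\{\,S\in\Sym~\mbox{of order zero}\,\}=
\left\{\begin{array}{ll}
\D^r & \mbox{if } F\not\equiv0~,\\
\B^r & \mbox{if } A=0~.
\end{array}\right.
\end{equation}

It follows that the operators commuting with $J$ control all the others:
\begin{equation}
\label{anti}
\{\,S\in\Sym:[S,J]=0\,\}=\D^r\quad\Longrightarrow\quad\Sym=\D^r~.
\end{equation}
Indeed, the hypothesis gives $F\not\equiv0$, since otherwise $\nabla_1\in\Sym$.
If $S\in\Sym$ anticommutes with $J$, then $S^\dag S$ commutes with $J$ and is
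constant. The Euclidean product is positive, so the order of $S^\dag S$ is
twice that of $S$. Hence $S$ has order zero, and $S=0$ by~(\ref{zero}). Finally,
every $S\in\Sym$ is the half sum of $S-JSJ$ and $S+JSJ$, which respectively
commute and anticommute with $J$.

Next we show that
\begin{equation}
\label{bil}
\mbox{\em a bilinear spatial differential operator which sends pairs of
solutions to solutions is zero.}
\end{equation}
Let $B$ be such an operator, and let $\dot B$ be obtained by differentiating its
coefficients in $t$. The freedom of Cauchy data gives
\[
\dot B(\Psi,\Psi')+B(G\Psi,\Psi')+B(\Psi,G\Psi')=G\,B(\Psi,\Psi')
\]
for all $\Psi,\Psi'$. The symbol $b(x;p,q):V\otimes V\to V$ of highest total
order, with $p,q\in\R^3$, then satisfies
\[
b\,(\alpha_kp_k\otimes1+1\otimes\alpha_kq_k)=\alpha_k(p_k+q_k)\,b~.
\]
The two symmetric operators in this relation have eigenvalues $\pm|p|\pm|q|$
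and $\pm|p+q|$. These are different when $p$ and $q$ are linearly independent.
So $b=0$, which proves~(\ref{bil}).

To treat higher orders we use the two-component equation of Feynman and
Gell-Mann~\cite{FG}. On $V_+=\ker(\Gamma-1)$ we have
$\alpha_1\alpha_2\alpha_3=J$. We may thus identify $V_+$ with $\C^2$, $J$ with
$i$, and the $\alpha_k$ with the Pauli matrices. Put
\[
\sigma^\mu=(1,\alpha_k)~,\qquad\bar\sigma^\mu=(1,-\alpha_k)~,\qquad
\sigma(p)=p_\mu\sigma^\mu~,\qquad\bar\sigma(p)=p_\mu\bar\sigma^\mu~,\qquad
\Pi_\mu=-i\nabla_\mu~.
\]
For $\Psi=\varphi+\beta\eta$ with $\varphi,\eta\in V_+$, Eq.~(\ref{dh}) is
equivalent to $m\eta=-\sigma(\Pi)\varphi$ together with
\begin{equation}
\label{K}
K\varphi=0~,\qquad
K\equiv\bar\sigma(\Pi)\sigma(\Pi)-m^2=\Pi^2-i\Phi-m^2~,\qquad
\Phi\equiv\tfrac12F_{\mu\nu}\bar\sigma^\mu\sigma^\nu~.
\end{equation}
The matrix $\Phi$ is traceless and determines the real form $F$. A solution
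$\Psi$ is determined by $\varphi$. Hence an element of $\Sym$ commuting with $J$
induces a complex-linear differential operator on $\ker K$, and is determined
by it.

Let $s(x,p)$ be a polynomial in the covector $p$ with $2\times2$ matrix
coefficients. Define $\Op(s)$ by replacing each monomial in $p$ with the
symmetrized product of the $\Pi_\mu$, keeping the coefficient on the left. Call
$s$ {\em harmonic} if the wave operator in $p$ annihilates it. Each polynomial
is uniquely a harmonic one plus a multiple $p^2s'$, and $\Op(p^2s')-\Op(s')K$
has lower order than $\Op(p^2s')$. Every differential operator therefore has a
unique normal form $\Op(s)+RK$ with $s$ harmonic. Division by $K$ in
$\partial_t$ and the freedom of Cauchy data show that it vanishes on $\ker K$
only if $s=0$. Consequently, $\Op(s)$ preserves $\ker K$ if and only if
\begin{equation}
\label{comm}
[K,\Op(s)]=RK\quad\mbox{for some }R~.
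\end{equation}

Write $s=s_n+\dots+s_0$, with $s_j$ harmonic and homogeneous of degree $j$ in
$p$. Let $\T s_j$ be the harmonic part of $p^\mu\partial_\mu s_j$. We have
$[\Pi_\mu,\Pi_\nu]=-iF_{\mu\nu}$, and $i[K,\Op(s_j)]$ has principal symbol
$2p^\mu\partial_\mu s_j$ in order $j+1$. Taking normal forms in~(\ref{comm})
thus gives a triangular system
\begin{equation}
\label{tri}
\T s_j=f_j(s_{j+1},\dots,s_n)\quad(j=n,\dots,0)~,\qquad
0=f_{-1}(s_0,\dots,s_n)~.
\end{equation}
Here $f_n=0$, and each $f_j$ is a linear differential expression whose
coefficients are universal polynomials in $F$ and its derivatives.

The equation $\T s_j=0$ is the conformal Killing tensor equation. We use the
following known result~\cite{EAS}:
\begin{equation}
\label{ckt}
\T s_j=0\quad\Longrightarrow\quad
s_j~\mbox{is a polynomial in $x$ of degree at most $2j$}~.
\end{equation}
It also holds for formal power series in $x$, because it applies to each
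homogeneous Taylor component. By~(\ref{anti}), to prove $\Sym=\D^r$ it is
enough to show that the only solutions of~(\ref{tri}), for every $n$, are the
constant scalar matrices.

\section{The Dirac-Hestenes Lagrangians}
\label{s3}

We now determine all admissible Lagrangians in terms of $\Sym$. For
$T\in\Sym$ with $T^\dag=-T$, the operator $TD$ is self-adjoint. Hence
\[
\Lag_T\equiv(\Psi,TD\Psi)
\]
has the Euler-Lagrange expression $2TD\Psi$ and is admissible. We shall prove:
\begin{quote}
{\em In every field, each admissible Lagrangian is equivalent to $\Lag_T$ for
exactly one skew-adjoint $T\in\Sym$.}
\end{quote}

As coordinates on jet space take $x$, the spatial derivatives $u$ of $\Psi$,
and all the derivatives $v$ of $D\Psi$, including those of order zero. Expand
an admissible Lagrangian to first order in $v$. The Taylor remainder is
trivial. After integration by parts, and after dropping further terms quadratic
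in $v$, we reach an equivalent Lagrangian
\[
\Lag'=\Lag_0(x,u)+\big(Q(x,u),D\Psi\big)~.
\]
Let $Q'$ be the linearization of $Q$, and put $2T_\Psi=Q'^\dag-Q'$. This is a
skew-adjoint spatial operator with coefficients depending on $(x,u)$. The
Euler-Lagrange expression of $\Lag'$ is $2T_\Psi D\Psi$ plus a function of
$(x,u)$. That function vanishes on solutions, and hence identically, by the
freedom of Cauchy data.

The linearization of an Euler-Lagrange expression is self-adjoint. At a
solution $\Psi$ it equals $2T_\Psi D$, so
\[
T_\Psi D=(T_\Psi D)^\dag=DT_\Psi~.
\]
Thus $T_\Psi\in\Sym$ for every solution $\Psi$. Fix such a $\Psi$. The bilinear
operator
\[
B(\Psi',\Psi'')=
\left.\frac{d}{d\tau}\,T_{\Psi+\tau\Psi'}\Psi''\right|_{\tau=0}
\]
sends pairs of solutions to solutions, and is zero by~(\ref{bil}). Since $\Psi$
is arbitrary, the coefficients of $T_\Psi$ do not depend on $u$. Call this
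operator $T$. The Euler-Lagrange expression of $\Lag'-\Lag_T$ vanishes, so this
difference is a divergence~\cite[Theorem~4.7]{OLV}.

It remains to prove that $T$ is unique. For a trivial Lagrangian, the
Euler-Lagrange expression linearized at $\Psi=0$ has the form $DRD$. If
$\Lag_T$ is trivial, we obtain $2TD=DRD$, hence $2T=DR$. As $T$ is spatial,
$T=0$. This completes the proof.

If $S\in\Sym$ commutes with $J$, then $S-S^\dag$ and $J(S+S^\dag)$ are
skew-adjoint. Together with~(\ref{anti}), this gives the criterion
\begin{equation}
\label{crit}
F~\mbox{is rigid}\quad\Longleftrightarrow\quad\Sym=\D^r~.
\end{equation}

We can also say exactly which projections of $\widetilde{\Psi}JD\Psi$ may
replace $\chi$ in~(\ref{lh}). Every real linear form on $V$ is
$\langle c\,\cdot\,\rangle$ for some $c\in V$, and
\[
\langle c\,\widetilde{\Psi}JD\Psi\rangle=(\Psi,CD\Psi)~,\qquad
C=(\gamma_{21}c)^r~.
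\]
The Euler-Lagrange expression is $CD\Psi-DC^\dag\Psi$. It vanishes on solutions
precisely when $C^\dag\in\Sym$, or equivalently $C\in\Sym$. By~(\ref{zero}),
this means $c\in\D$ if $F\not\equiv0$, and $c\in\B$ if $A=0$. In both cases
$C-C^\dag=2\langle c\rangle J$, so the Lagrangian is
$\langle c\rangle\Lag_J$ plus a divergence. Thus $\chi$ is the {\em largest}
admissible projection in every non-zero field. It is not necessary, however,
since the $\gamma_{21}$ component of $\Lag_H$ is a divergence.

Let us turn to the free equation, $A=0$, which is the case considered
in~\cite{DORV}. Here the result is:
\begin{quote}
{\em An admissible Lagrangian which is equivalent to all its Poincar\'e
transforms is equivalent to a real multiple of $\Lag_J$.}
\end{quote}
Let $\rho$ be the action on $\Psi$ of an element of the connected Poincar\'e
spin group. It commutes with right multiplications and satisfies
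$\rho^\dag JD\rho=JD$. Put $S=-JT$. The Euler-Lagrange operators of $\Lag_T$ and
of its transform are $2JDS$ and $2JD\rho^{-1}S\rho$. If these Lagrangians are
equivalent, the difference has the form $DRD$. Cancelling $D$ on the left, we
see that $S$ commutes with $\rho$ on solutions.

Write $S=S_1+S_2\,\sigma_1^r$, where $S_1,S_2\in\Sym$ commute with $J$. Each of
them commutes with $\rho$ on solutions, so its normal form $s$ is Poincar\'e
invariant. Hence $s_j$ is independent of $x$ and is an invariant vector of the
Lorentz representation
\[
(\tfrac j2,\tfrac j2)\otimes\big[(0,0)\oplus(1,0)\big]~.
\]
This forces $s$ to be a constant scalar. Therefore $T\in\B^r$, and the only
skew elements of $\B^r$ are the multiples of $J$.

Without such an invariance, uniqueness can fail even if the extremals are
required to be {\em exactly} the solutions of~(\ref{dh}). Let $A_0=0$ and let
$A_k$ be independent of $t$. This includes the free case. Put
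\[
h=-J\alpha_k\nabla_k~,\qquad H=h+m\beta~,\qquad JD=J\partial_t-H~.
\]
The helicity operator $\Gamma h$ is a familiar constant of motion in such a
field. It is self-adjoint, commutes with $H$, and satisfies
$H^2=(\Gamma h)^2+m^2$. Thus
\[
M^{\pm1}=(H\pm\Gamma h)/m
\]
are self-adjoint elements of $\Sym$, inverse to each other. For every integer
$r$, the Lagrangian $\Lag_{JM^r}$ gives the equation $M^rJD\Psi=0$, which is
equivalent to~(\ref{dh}). For $r>0$, the principal symbols of $M^r$ and
$M^{-r}$ have order $r$ and are supported on $V_+$ and $\beta V_+$ respectively.
So these Lagrangians are linearly independent modulo trivial ones.

\section{Plane Waves and Generic Fields}
\label{s4}

Our principal task is to decide when the criterion~(\ref{crit}) is met.
Consider a finite superposition of monochromatic vacuum plane waves,
\begin{equation}
\label{pw}
A=\sum_{\kappa\in\Lambda}\varepsilon_\kappa\,e^{i\kappa\cdot x}~,\qquad
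\kappa^2=0~,\quad\kappa\cdot\varepsilon_\kappa=0~,\quad
\kappa\wedge\varepsilon_\kappa\neq0~,\quad
\varepsilon_{-\kappa}=\varepsilon_\kappa^*~,
\end{equation}
where $\Lambda=-\Lambda$ is a finite set of real covectors. We claim:
\begin{quote}
{\em The field~(\ref{pw}) is rigid if and only if $\Lambda$ spans $\R^4$.}
\end{quote}
If $\Lambda$ does not span, choose a real vector $w\neq0$ orthogonal to it.
Then $w^\mu\partial_\mu-w^0D$ is an element of $\Sym$ of order one, and the
field is not rigid.

Suppose from now on that $\Lambda$ spans. Let $s$ be a solution of~(\ref{tri})
with $s_n\neq0$. For later use, we allow its coefficients to be either smooth
functions or formal power series at the origin. We must show that $s$ is a
constant scalar.

First, the coefficients of $s$ are {\em exponential polynomials}, that is,
finite sums of polynomials in $x$ times $e^{i\omega\cdot x}$ with $\omega$ real.
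Assume this for $s_{j+1},\dots,s_n$, so that it holds for $f_j$. For each $\mu$
there is then a non-zero polynomial $Q_\mu$ in one variable, with imaginary
roots, such that $Q_\mu(\partial_\mu)f_j=0$. Since $\T$ has constant
coefficients, (\ref{ckt}) gives
\[
\partial_\mu^{2j+1}\,Q_\mu(\partial_\mu)\,s_j=0~,\qquad\mu=0,1,2,3~.
\]
These four ordinary differential equations show that $s_j$ is an exponential
polynomial. The assertion follows by descending induction. In particular, a
formal solution is a true solution.

We now isolate two waves at a time. Let $P$ be the convex hull of $\Lambda$, a
centrally symmetric polytope of dimension four, and let $e=[\kappa_1,\kappa_2]$
be an edge of $P$. Choose a linear function $\ell$ with $\ell\leq1$ on $P$ and
$\ell=1$ exactly on $e$. The real null covectors $\kappa_1,\kappa_2$ are not
proportional, so $\kappa_1\cdot\kappa_2\neq0$ and the interior points of $e$
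are not null. Hence $\ell(\kappa)<1$ for all other $\kappa\in\Lambda$. With
$\varepsilon_j=\varepsilon_{\kappa_j}$ and $y_j=e^{i\kappa_j\cdot x}$, put
\[
F_e=iy_1\,\kappa_1\wedge\varepsilon_1+iy_2\,\kappa_2\wedge\varepsilon_2~,
\qquad
X_e=p^\mu\partial_\mu+p^\nu(F_e)_{\nu\mu}\frac{\partial}{\partial p_\mu}~,
\]
and let $\Phi_e$ be the matrix $\Phi$ of the complex field $F_e$.

Assign weight $1$ to $p_\mu$, weight $0$ to $x^\mu$, and weight $\ell(\omega)$
to $e^{i\omega\cdot x}$. Commuting $\Pi_\mu$ with a coefficient lowers the
weight by one. Commuting two of the $\Pi_\mu$ lowers it by at least one, and by
exactly one only through $F_e$. Thus the terms of highest weight in a product
of operators multiply as polynomials. If $Y_e$ is the part of $s$ of highest
weight $n'$, we obtain
\[
i[K,\Op(s)]=\Op\big(2X_eY_e+[\Phi_e,Y_e]\big)
+\mbox{terms of weight less than }n'+1~.
\]
The operator $R$ in~(\ref{comm}) is obtained by division, so its coefficients
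are exponential polynomials. The part of $RK$ of highest weight is divisible by
$p^2$. Therefore, on the complex null cone $p^2=0$,
\begin{equation}
\label{tr}
2X_eY_e+[\Phi_e,Y_e]=0~.
\end{equation}
This is the spin transport equation~\cite{BMT} along the trajectories of a
massless charge in the field $F_e$.

By~(\ref{tr}), the component of $Y_e$ of highest degree in $p$ is annihilated
by $\T$. It is thus a polynomial in $x$, so its degree in $p$ equals $n'$, and
$n'\leq n$. Also $s_n$ is a polynomial in $x$, so $n'\geq n$. Hence $n'=n$, and
the part of $Y_e$ of zero frequency is $s_n$.

For $\omega\neq0$, inspection of the highest power of $x$ shows that
\begin{equation}
\label{inj}
p^\mu\partial_\mu+i\,\omega\cdot p\quad
\mbox{is injective on polynomials in $x$ and $p$, restricted to }p^2=0~.
\end{equation}
By~(\ref{tr}) and~(\ref{inj}), if a frequency $\omega\neq0$ occurs in $Y_e$,
then so does $\omega-\kappa_1$ or $\omega-\kappa_2$. Only finitely many
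frequencies occur. Consequently, $Y_e$ is a polynomial in $x,p,y_1,y_2$, and
its value at $y=0$ is $s_n$ for {\em every} edge.

Assume that $n\geq1$. In Appendix~A we construct from the $Y_e$ a non-zero
scalar polynomial $a(p)$ on the null cone. It is homogeneous of degree
$d\geq1$ and real for real $p$, and for every edge there is a polynomial $Z_e$
with
\begin{equation}
\label{Z}
X_eZ_e(p,y_1,y_2)=0~,\qquad Z_e(p,0,0)=a(p)~.
\end{equation}

Polarization enters at this point. Call $\kappa$ {\em circular} if
$\varepsilon_\kappa^2=0$. Then $\kappa$ and $\varepsilon_\kappa$ span a totally
null plane in $\C^4$. Such planes form two families. Two distinct planes are in
the same family if they meet only at the origin, and in different families if
they meet in a line. We call the family the {\em type} of $\kappa$. Since
$\varepsilon_\kappa\cdot\varepsilon_\kappa^*\neq0$, the planes of $\kappa$ and
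$-\kappa$ meet in a line, so their types are opposite. An edge is called
{\em active} unless its two ends are circular and of the same type. In
Appendix~B we deduce from~(\ref{Z}) that
\begin{equation}
\label{boost}
\big[(\kappa_1\cdot p)\,\kappa_2-(\kappa_2\cdot p)\,\kappa_1\big]_\mu\,
\frac{\partial a}{\partial p_\mu}=0\quad\mbox{on }p^2=0~,
\quad\mbox{for every active edge}~.
\end{equation}

The ends of the active edges span $\R^4$. To see this, let $\ell'$ be any
non-zero real linear function, and let $\kappa$ be a vertex at which it is
maximal. From each vertex which does not minimize $\ell'$ there starts an edge
on which $\ell'$ strictly decreases, and the graph of every face is
connected~\cite{ZIE}. So there is a path of edges from $\kappa$ to $-\kappa$
on which $\ell'$ strictly decreases to its negative minimum and then remains
constant. No edge of this path lies in $\ker\ell'$. At least one of them is
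active, for otherwise $\kappa$ and $-\kappa$ would be circular and of the same
type.

We can now reach a contradiction. For an active edge, put $u_j=\kappa_j\cdot p$.
Let $p_W$ be the projection of $p$ on the spacelike plane $W$ orthogonal to
$\kappa_1$ and $\kappa_2$. The vector field in~(\ref{boost}) is
\[
(\kappa_1\cdot\kappa_2)\,(u_1\partial_{u_1}-u_2\partial_{u_2})~,
\]
and on the cone $u_1u_2$ is a non-zero multiple of $p_W^2$. Hence $a$ is a real
binary form in $p_W$. It is thus a product of $d$ linear forms $b\cdot p$ with
$b\in W\otimes\C$. Write $\bar\sigma(p)=\lambda\lambda'$, with $\lambda$ a
column spinor and $\lambda'$ a row spinor. In the ring $\C[\lambda,\lambda']$,
the form $b\cdot p$ is irreducible when $b^2\neq0$, and splits into two linear
factors when $b^2=0$.

Suppose that a factor with $b^2\neq0$ occurs for some active edge. By unique
factorization it occurs for all of them. Then $b$ is orthogonal to the ends of
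all active edges, which is impossible. So every factor is null. Reality now
makes $d$ even and $a$ a multiple of $(p_W^2)^{d/2}$, whose real zeros on the
cone are the two lines through $\kappa_1$ and $\kappa_2$. All active edges then
lie in the plane of these two lines, which is again impossible. Hence $n=0$.

For $n=0$, Eq.~(\ref{comm}) says that $s$ is constant and commutes with
$\Phi(x)$. It therefore commutes with each Fourier coefficient of $\Phi$,
namely with
\[
i\,\bar\sigma(\kappa)\,\sigma(\varepsilon_\kappa)~,\qquad\kappa\in\Lambda~.
\]
This matrix has square zero, and its image lies in the image of the rank one
matrix $\bar\sigma(\kappa)$. It is non-zero for at least one of $\pm\kappa$,
because $\Phi$ determines a real field. Two non-proportional wave vectors thus
give two non-zero nilpotent matrices with different images. Only scalars
commute with both. This proves the claim.

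Let us extend the result to fields which are not plane waves. Fix a field
$F^\circ=dA^\circ$ of the form~(\ref{pw}) with $\Lambda$ spanning $\R^4$.
\begin{quote}
{\em There are polynomials $\Delta_0,\Delta_1,\dots$, each in finitely many
derivatives of $F$ at the origin, such that no $\Delta_n(F^\circ)$ vanishes,
and a smooth field $F$ is rigid whenever no $\Delta_n(F)$ vanishes.}
\end{quote}
Fix $n$. Let $z$ be the finite list of the Taylor coefficients of $s_j$ of
degree at most $2j$, for $j=0,\dots,n$. By~(\ref{ckt}), $\T$ has a linear left
inverse on homogeneous polynomials in $x$ of each degree greater than $2j$.
Descending in~(\ref{tri}), we can therefore express every Taylor coefficient of
a solution as a linear function of $z$. The coefficients of these functions are
universal polynomials in the derivatives of $F$ at the origin.

Substitute these expressions in~(\ref{tri}). This gives countably many linear
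equations for $z$, again with polynomial coefficients. Their solutions
correspond exactly to the formal solutions of~(\ref{tri}). For $F^\circ$ we have
proved that the solution space has complex dimension one. So some minor of size
$\dim z-1$ is non-zero at $F^\circ$, and we call it $\Delta_n$.

If $\Delta_n(F)\neq0$, any smooth solution of degree at most $n$ has the same
$z$ as a constant scalar. Subtract this constant. By~(\ref{ckt}), $s_n$ is a
polynomial of degree at most $2n$ with vanishing Taylor coefficients, so it is
zero. The same argument then applies to $s_{n-1},\dots,s_0$. If this holds for
all $n$, then $\Sym=\D^r$, as required.

Each $\Delta_n$ restricts to a non-zero polynomial on the line through any given
$F$ and $F^\circ$. Consequently,
\begin{equation}
\label{line}
(1-\tau)F+\tau F^\circ\quad
\mbox{\em is rigid for all but countably many }\tau\in\R~.
\end{equation}
It also follows that each set $\{\Delta_n\neq0\}$ is open and dense, in the
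$C^\infty$ topology, both among smooth closed two-forms and among smooth
solutions of the vacuum Maxwell equations. In each of these Fr\'echet spaces
the rigid fields thus contain a dense $G_\delta$ set, which is our meaning of
{\em generic}. Finally, the $\Delta_n$ depend only on the field near the origin.
Taking $A+\tau\theta\,(A^\circ-A)$, with a cutoff $\theta$ equal to one there,
we can make any field rigid by an arbitrarily small change supported in an
arbitrarily small ball.

\section{The Invariance Group of $\Lag_H$}
\label{s5}

In a rigid field we can find the invariance group without assuming that the
transformations are constant, $\D$-linear, or free of derivatives. Consider $N$
spinors of equal mass and charge, with the sum of their Lagrangians. Let $U$ be
a real-linear differential operator on these spinors, with a differential
inverse, which leaves the action invariant:
\[
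U^\dag JD\,U=JD~.
\]
Then $JDU=(U^\dag)^{-1}JD$, so $U$ sends solutions to solutions. By~(\ref{crit}),
\[
U=U_0+RD~,\qquad U_0\in\mathrm{Mat}_N(\D^r)~.
\]
Since $U_0$ commutes with $J$ and $D$, substitution gives
$J(U_0^\dag U_0-1)D=DR'D$ for some $R'$. Cancelling $D$ on the right, we find
that the spatial operator $J(U_0^\dag U_0-1)$ equals $DR'$, and so vanishes.
Conversely, every unitary $U_0$ preserves the action. Hence, modulo
transformations which fix every solution, the invariance group is
\begin{equation}
\label{UN}
U(N,\gamma_{21}^r)~.
\end{equation}
For $N=1$ this is the phase group of~\cite{DORV}. For $N=2$ it is locally
$SU(2)\times U(1)$, the group exhibited there for a massless doublet. Some
hypothesis on the field is needed. For $A=0$, all $c\in\B$ with
$c\,\gamma_{21}\widetilde{c}=\gamma_{21}$ preserve $\Lag_J$ by right
multiplication. They form the group $SL(2,\R)\approx SU(1,1)$ found by
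Galindo~\cite{GAL}.

Nonlinear infinitesimal symmetries add nothing new. Suppose that $Q(x,u)$ sends
solutions to solutions. Its second variation vanishes by~(\ref{bil}), so $Q$ is
affine in $u$. In a rigid field, therefore,
\[
Q=\Psi c+\Psi_0~,\qquad c\in\D~,\qquad D\Psi_0=0~.
\]
The variational derivative of a conserved density solves the adjoint linearized
equation~\cite{OLV}. Since $D^\dag=-D$, it is such a $Q$. Its linearization is
self-adjoint, so $c$ is real. Up to spatial divergences, the local conserved
densities in a rigid field are thus the combinations of the charge density
$(\Psi,\Psi)$ and the linear densities $(\Psi_0,\Psi)$.

\section{Conclusions}

The last Section shows that, in a rigid field, the phase group accounts for the
whole linear differential invariance of the action of one spinor. Charge is
then its only nonlinear local conserved quantity. The same algebraic fact,
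$\Sym=\D^r$, makes the Lagrangian unique. This also clarifies the role of the
subalgebra $\D$ in~\cite{DORV}. The Lagrangian may be taken real, but in a
generic electromagnetic field $\D$ is the entire algebra of linear differential
symmetries of the equation.

The uniqueness statement places no restriction on the order of the Lagrangian,
on its nonlinearity, or on its dependence on $x$. It holds for generic fields,
and among finite superpositions of vacuum plane waves we have found exactly
when it holds. For the free equation it holds once Poincar\'e invariance is
imposed.

We have not classified the non-rigid fields outside the family~(\ref{pw}). The
magnetostatic examples of Section~\ref{s3} show that they include an
infinite-dimensional family. Massless and anticommuting spinors have not been
treated.

\section*{Appendix A. Scalar Integrals}

We derive~(\ref{Z}) from the matrix solutions $Y_e$ of~(\ref{tr}), whose common
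value $s_n\neq0$ at $y=0$ has degree $n\geq1$ in $p$. With
$\bar\sigma(p)=\lambda\lambda'$, polynomials of degree $j$ on the null cone are
the same as polynomials of bidegree $(j,j)$ in $(\lambda,\lambda')$. Put
$\Phi'=\frac12F_{\mu\nu}\sigma^\mu\bar\sigma^\nu$. The Pauli algebra gives
\[
\Phi\,\bar\sigma(p)-\bar\sigma(p)\,\Phi'=-2\,\bar\sigma(\dot p)~,\qquad
\dot p_\mu=p^\nu F_{\nu\mu}~.
\]
Treat $y_1,y_2$ as independent variables and introduce a second column spinor
$\xi$. Then $X_e$ lifts to the derivation
\begin{equation}
\label{lift}
\dot x^\mu=p^\mu~,\quad\dot y_j=i(\kappa_j\cdot p)\,y_j~,\quad
2\dot\lambda=-\Phi_e\lambda~,\quad2\dot\lambda'=\lambda'\Phi'_e~,\quad
2\dot\xi=-\Phi_e\xi~.
\end{equation}
An {\em integral} is a polynomial annihilated by~(\ref{lift}), and its
{\em initial term} is its value at $y=0$. A non-zero integral has a non-zero
initial term. Otherwise, the coefficient of a monomial of lowest degree in $y$
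would be annihilated by $p^\mu\partial_\mu+i\,\omega\cdot p$ with $\omega\neq0$.
This is impossible, by the same argument as for~(\ref{inj}).

We first find scalar integrals $Z'_e(x,\lambda,\lambda',y)$ with a non-zero
initial term $a'$ independent of $e$. If $\mathrm{tr}\,s_n\neq0$, take
$Z'_e=\mathrm{tr}\,Y_e$.

If $\mathrm{tr}\,s_n=0$, then $\xi\wedge s_n\xi\neq0$, where $\wedge$ denotes
the determinant of two columns. Since $\Phi_e$ is traceless, both
$\xi\wedge Y_e\xi$ and $\lambda\wedge\xi$ are integrals. Divide the first by the
highest possible power $(\lambda\wedge\xi)^r$, and then set $\xi=\lambda$. This
defines an integral $Z'_e$. It is non-zero, because a polynomial which is
homogeneous in $\xi$ and vanishes at $\xi=\lambda$ is divisible by the
irreducible polynomial $\lambda\wedge\xi$. Its initial term is therefore
non-zero. It follows that $r$ is also the exact power of $\lambda\wedge\xi$
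dividing $\xi\wedge s_n\xi$. Hence $r$ and the initial term $a'$ do not depend
on $e$.

In both cases $a'$ has bidegree $(n'',n)$ for some $n''\geq0$. In every term of
$Z'_e$, the degree in $\lambda$ minus the degree in $\lambda'$ equals $n''-n$.

The derivation~(\ref{lift}) commutes with $\partial/\partial x^\mu$ at fixed
$y$. Apply to all $Z'_e$ a derivative in $x$ of the highest order which does
not annihilate $a'$. We may thus assume that $a'$ is independent of $x$. Then
each $\partial Z'_e/\partial x^\mu$ is an integral with zero initial term, so
$Z'_e$ is independent of $x$ as well.

Finally, let $\sharp$ conjugate the coefficients of a polynomial, interchange
$\lambda$ with $\lambda'$, and replace the variables $y_j$ of the edge $-e$ with
those of $e$. We have $F_{-e}^*=F_e$ and $\Phi(F)^\dag=-\Phi'(F^*)$. Hence
$\sharp$ sends integrals for $-e$ to integrals for $e$. Put
\[
Z_e=Z'_e\,(Z'_{-e})^\sharp~,\qquad a=a'\,a'^{\,\sharp}~.
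\]
Every term of $Z_e$ has equal degrees in $\lambda$ and $\lambda'$, so $Z_e$ is a
polynomial in $p$ and $y$. The polynomial $a$ is non-zero and homogeneous of
degree $d=n''+n\geq1$ in $p$. It equals $|a'|^2$ for $\lambda'=\lambda^\dag$,
and so is real on the real cone. This proves~(\ref{Z}).

\section*{Appendix B. Two Plane Waves}

We prove~(\ref{boost}). Adding a multiple of $\kappa_j$ to $\varepsilon_j$
changes neither $F_e$ nor the type of $\kappa_j$. Since
$\kappa_1\cdot\kappa_2\neq0$, we may assume that $\varepsilon_1$ and
$\varepsilon_2$ are non-zero vectors of $W\otimes\C$. After division by $i$, the
vector field $X_e$ acts on $(p,y)$ by
\[
\dot y_j=(\kappa_j\cdot p)\,y_j~,\qquad
\dot p=\sum_{j=1,2}y_j\big[(\kappa_j\cdot p)\,\varepsilon_j
-(\varepsilon_j\cdot p)\,\kappa_j\big]~.
\]
Put $A_e=y_1\varepsilon_1+y_2\varepsilon_2$ and $u_1=\kappa_1\cdot p$. On the
part of the cone where $u_1\neq0$, we replace $p$ with the null covector $q$
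defined by
\begin{equation}
\label{vol}
p=q+A_e-\frac{2\,q\cdot A_e+A_e^2}{2u_1}\;\kappa_1~,\qquad
\kappa_1\cdot q=u_1~.
\end{equation}
For $y_2=0$ this is the classical form of the Volkov solution~\cite{VOL}. The
derivative of $p-A_e$ is $-\sum_jy_j(\varepsilon_j\cdot p)\kappa_j$. Together
with $q\cdot\dot q=0$, this gives
\[
\dot q=-y_2\,(\varepsilon_2\cdot p)
\left(\kappa_2-\frac{\kappa_2\cdot q}{u_1}\,\kappa_1\right)~.
\]

The substitution~(\ref{vol}) is polynomial in $y$, and $q=p$ at $y=0$. Write
\[
Z_e=Z_0(q,y_1)+y_2\,Z_1(q,y_1)+O(y_2^2)~,
\]
where $Z_0$ and $Z_1$ are polynomials in $y_1$. At order zero in $y_2$,
Eq.~(\ref{Z}) gives $u_1y_1\partial_{y_1}Z_0=0$, so $Z_0=a(q)$. At order one it
gives
\begin{equation}
\label{ode}
u_1y_1\frac{\partial Z_1}{\partial y_1}
+\left[\kappa_2\cdot q-\frac{\kappa_1\cdot\kappa_2}{2u_1}
\big(2y_1\,\varepsilon_1\cdot q+y_1^2\,\varepsilon_1^2\big)\right]Z_1
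=\big(\varepsilon_2\cdot q+y_1\,\varepsilon_1\cdot\varepsilon_2\big)\,g(q)~,
\end{equation}
where
\[
g(q)=\left(\kappa_2-\frac{\kappa_2\cdot q}{u_1}\,\kappa_1\right)_\mu
\frac{\partial a}{\partial q_\mu}~.
\]
Equation~(\ref{boost}) is the statement that $g$ vanishes identically.

Suppose that it does not. The cone is irreducible and lies in no hyperplane, so
we can fix a point $q$ at which $u_1$, $g$, $\varepsilon_1\cdot q$ and
$\varepsilon_2\cdot q$ are all non-zero. The right side of~(\ref{ode}) is then a
non-zero polynomial in $y_1$ of degree at most one. In particular $Z_1\neq0$.

If $\varepsilon_1^2\neq0$, the left side has degree $\deg Z_1+2$, which is
impossible. So $\varepsilon_1^2=0$, and the left side has degree $\deg Z_1+1$.
This requires $\varepsilon_1\cdot\varepsilon_2\neq0$. The failure
of~(\ref{boost}) is symmetric in the two waves, so $\varepsilon_2^2=0$ as well.

Thus both waves are circular, and $\varepsilon_1,\varepsilon_2$ form a basis of
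$W\otimes\C$. The totally null planes spanned by $\kappa_1,\varepsilon_1$ and by
$\kappa_2,\varepsilon_2$ meet only at the origin, so the two waves have the same
type. The edge is then not active. This proves~(\ref{boost}).

\end{document}
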